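# The Brouwer–Pasechnik graphs and the area of a quadrilateral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brouwer and Pasechnik proved that two graphs are distance-regular: the subgraph far from a vertex in the dual polar graph $B_3(q)$, and the subgraph far from an edge in $D_4(q)$. We give a simpler proof. The formula for the area of a quadrilateral in terms of its diagonals reduces all the counting, for both graphs, to the equation $a\times b=d$. One expansion of a vector triple product then identifies both graphs with their coordinate models.

## 1. The theorem, and what is new

Let $q$ be any prime power, $F=\mathbb F_q$, and $W=F^3$ with the usual dot and cross products. Throughout, $p=(u,u')$ and $r=(v,v')$ are elements of $X=W\oplus W$. Put
$$\delta(p,r)=v'-u'-u\times v,$$
and write $p\simeq r$ when $\delta(p,r)=0$. This relation is reflexive and symmetric.

The graph $Z$ has vertex set $X$, with distinct $p,r$ adjacent when $p\simeq r$. Its *extended bipartite double* $\hat Z$ has vertices $p^+,p^-$ for $p\in X$, with $p^+$ adjacent to $r^-$ when $p\simeq r$.

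We call two subspaces *disjoint* if they meet in $0$. The definitions of the dual polar graphs are recalled in Section 4.

**Theorem** (Brouwer and Pasechnik [3, Propositions 2.1, 3.1 and 3.2]).

**(a)** $Z$ is distance-regular with intersection array
$$\{q^3-1,\ q^3-q,\ q^3-q^2+1;\ 1,\ q,\ q^2-1\}.$$
Its eigenvalues are $q^3-1,\ q^2-1,\ -1,\ -q^2-1$, with respective multiplicities
$$1,\qquad \tfrac12q(q+1)(q^3-1),\qquad (q^3-q^2+1)(q^3-1),\qquad \tfrac12q(q-1)(q^3-1).$$

**(b)** $\hat Z$ is distance-regular with intersection array
$$\{q^3,\ q^3-1,\ q^3-q,\ q^3-q^2+1;\ 1,\ q,\ q^2-1,\ q^3\}.$$
Its eigenvalues are $\pm q^3,\ \pm q^2,\ 0$, with respective multiplicities $1$, $\ q^2(q^3-1)$, $\ 2(q^3-q^2+1)(q^3-1)$.

**(c)** The distance-1-or-2 graph of $Z$ is the halved graph of $\hat Z$. It is strongly regular with parameters
$$\bigl(q^6,\ q^2(q^3-1),\ q^2(q^2+q-3),\ q^2(q^2-1)\bigr).$$

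**(d)** In the dual polar graph $B_3(q)$, the vertices disjoint from a fixed vertex $\pi_0$ induce a copy of $Z$. In the dual polar graph $D_4(q)$, for a fixed edge $\{A_0,B_0\}$, the vertices disjoint from $A_0$ or from $B_0$ induce a copy of $\hat Z$.

### The known proof

The simplest proof I know of in the literature is the original one. The survey [6, §3.2.2] and the recent paper [7, §5.2] both refer to [3] for the result.

That proof exhibits a transitive group of automorphisms of $Z$, determines the three distance classes around a vertex, and counts $a_1,c_2,a_2,c_3$ one at a time. It leaves the spectra to the general theory. For $\hat Z$ and for (c) it quotes [2, Theorem 1.11.2(vi) and Proposition 4.2.17(ii)]. It also gives a separate geometric count in $D_4(q)$.

For (d) it uses the determinant and kernel of a $4\times4$ alternating matrix, leaving the final adjacency calculation to the reader. A reflection relates $D_4(q)$ to $B_3(q)$.

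### What is new

The contribution here is the proof, which makes two simplifications.

1. **One equation replaces the separate counts.** Allowing stationary steps, the three-step walks from $p$ to $r$ correspond to the solutions of $a\times b=\delta(p,r)$, whatever the distance from $p$ to $r$. Parts (a)–(c) follow without automorphisms, without determining the distance classes, and without any theorem about distance-regular graphs.

2. **One intersection gives both isomorphisms.** The subspaces labelled by $p^+$ and $r^-$ meet in a copy of the kernel of $x\mapsto x\times\delta(p,r)$. This gives both halves of (d), with no determinant and no reflection.

Apart from linear algebra, we use only the standard description of the two polar spaces. The argument is the same in every characteristic. Sections 2–4 are the whole proof. Section 5 is a supplement showing that the counting works in every odd dimension.

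The model $Z$ is from [3], as is the idea of coordinatizing $D_4(q)$ and cutting with a hyperplane. Counting three-step walks is a familiar device, used for partial geometric designs [1] and for graphs from almost bent functions [5]. The two vector identities below are classical.

## 2. Counting walks

Twice the vector area of a quadrilateral $u,x,y,v$ is the cross product of its diagonals:
$$u\times x+x\times y+y\times v+v\times u=(y-u)\times(v-x).\tag{1}$$
Expanding the right side proves this over any field.

If $a\ne0$, the linear map $b\mapsto a\times b$ has kernel $Fa$, so its image is the whole plane $a^\perp$. Thus, for fixed $a\neq 0$, the equation $a\times b=d$ has $q$ solutions $b$ if $a\cdot d=0$, and none otherwise.

Let $N$ be the real $0/1$ matrix of the relation $\simeq$, and let $J$ be the all-ones matrix. Then $N$ is symmetric, with ones on the diagonal and row sums $q^3$. The entry $N^k(p,r)$ counts the walks $p=p_0\simeq p_1\simeq\dots\simeq p_k=r$. It is positive exactly when $p$ and $r$ have distance at most $k$ in $Z$.

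**Lemma.** *Every off-diagonal entry of $N^2$ is $0$ or $q$, and*
$$N^3=q^4N+(q^3-q)J.\tag{2}$$

*Proof.* In a walk starting at $p$, the first coordinates of the later vertices can be chosen freely, and they determine the second coordinates. The walk with first coordinates $u,x,y,v$ ends at $r$ exactly when
$$u'+u\times x+x\times y+y\times v=v'.$$
Put $a=y-u$ and $b=v-x$. By (1), this condition is
$$a\times b=\delta,\qquad\text{where }\delta=\delta(p,r).$$
If $\delta\ne0$, then $a$ is one of the $q^2-1$ nonzero vectors orthogonal to $\delta$, so there are $(q^2-1)q=q^3-q$ solutions $(a,b)$. If $\delta=0$, there are $q^3+(q^3-1)q=q^4+(q^3-q)$ solutions. This proves (2).

Two-step walks are three-step walks whose last step is stationary, that is, with $y=v$. So $N^2(p,r)$ counts the solutions $b$ of $(v-u)\times b=\delta$. If $u\ne v$, there are $0$ or $q$. If $u=v$ and $p\ne r$, then $\delta\ne0$ and there are none. ∎

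## 3. Proof of (a)–(c)

Let $C$ be the adjacency matrix of the distance-1-or-2 graph of $Z$. The first assertion of the Lemma says that
$$N^2=q^3I+qC.\tag{3}$$
Multiplying by $N$ and comparing with (2) gives
$$CN=(q^3-q^2)N+(q^2-1)J.\tag{4}$$
In particular, if $p\not\simeq r$, then exactly $q^2-1$ of the $q^3$ vertices $z\simeq r$ have distance 1 or 2 from $p$.

**The array of $Z$.** The valency is $q^3-1$. All entries of $N^3$ are positive, so the diameter is at most 3. Let $p,r$ have distance $i$.

- If $i=1$, then by (3) exactly $q$ of the vertices $z\simeq r$ satisfy $z\simeq p$. So $b_1=q^3-q$.
- If $i=2$, then (3) gives $c_2=q$, and (4) gives $b_2=q^3-(q^2-1)>0$.
- If $i=3$, then (4) gives $c_3=q^2-1$.

**The array of $\hat Z$.** This graph is bipartite of valency $q^3$, with adjacency matrix $\left(\begin{smallmatrix}0&N\\N&0\end{smallmatrix}\right)$. By (3), both halved graphs have adjacency matrix $C$, and $c_2=q$. By (4), nonadjacent vertices in opposite halves have distance 3, and $c_3=q^2-1$. So the diameter is at most 4. Bipartiteness gives $b_i=q^3-c_i$. Since $b_3>0$, the diameter is 4, and $c_4=q^3$.

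**The spectra.** The all-ones vector is an eigenvector of $N$ with eigenvalue $q^3$. On its orthogonal complement, (2) reads $N^3=q^4N$, so the eigenvalues there lie among $q^2,-q^2,0$. Call their multiplicities $m_+,m_-,m_0$. From $\operatorname{tr}N=q^6$ and $\operatorname{tr}N^2=q^9$ we get
$$m_+-m_-=q(q^3-1),\qquad m_++m_-=q^2(q^3-1).$$
Hence
$$m_\pm=\tfrac12q(q\pm1)(q^3-1),\qquad m_0=q^6-1-m_+-m_-=(q^3-q^2+1)(q^3-1).$$
Each eigenvalue $\theta$ of $N$ contributes $\theta-1$ to the spectrum of $Z$, and the pair $\theta,-\theta$ to that of $\hat Z$.

**Strong regularity.** Multiply (4) by $N$, substitute (3), and divide by $q$:
$$C^2=(q^5-q^4)I+(q^3-2q^2)C+(q^4-q^2)J.$$
The entries give $k=q^5-q^2$, $\ \lambda=q^4+q^3-3q^2$ and $\mu=q^4-q^2$. ∎

## 4. Proof of (d)

**The setting.** Give $V=W\oplus F\oplus F\oplus W$ the quadratic form
$$Q(x,s,t,y)=x\cdot y-st,$$
and let $H$ be the hyperplane $s=t$. A subspace is *totally singular* if $Q$ vanishes on it.

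The vertices of $D_4(q)$ are the totally singular 4-spaces of $V$. The vertices of $B_3(q)$ are the totally singular 3-spaces of $H$. In both graphs, two vertices are adjacent when they meet in codimension 1. The graph $D_4(q)$ is bipartite, and two vertices lie in the same half exactly when their intersection has even dimension. By Witt's theorem we may choose the coordinates so that
$$A_0=\{x=0,\ s=0\},\qquad B_0=\{x=0,\ t=0\},\qquad \pi_0=\{x=0,\ s=t=0\}.$$
For these standard facts see [2, §9.4] and [4, Chapters 7 and 11].

A linear map $M:W\to W$ satisfies $x\cdot Mx=0$ for all $x$ exactly when its matrix is alternating. Equivalently, $Mx=x\times u'$ for a unique $u'\in W$.

**The graph in $D_4(q)$.** A 4-space disjoint from $A_0$ is the graph of a linear map $(x,s)\mapsto(t,y)$, say $t=u\cdot x+cs$ and $y=sw+Mx$. On this space,
$$Q=x\cdot Mx+s\,(w-u)\cdot x-cs^2.$$
This vanishes identically exactly when $M$ is alternating, $c=0$ and $w=u$. Interchanging $s$ and $t$ handles $B_0$. So the vertices disjoint from $A_0$, and those disjoint from $B_0$, are respectively
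$$\begin{aligned}
A(p)&=\{\,t=u\cdot x,\quad y=su+x\times u'\,\},&& p=(u,u')\in X,\\
B(r)&=\{\,s=v\cdot x,\quad y=tv+x\times v'\,\},&& r=(v,v')\in X,
\end{aligned}$$
each listed once. The two families lie in opposite halves of $D_4(q)$.

A vector of $A(p)\cap B(r)$ is determined by $x$. The only condition on $x$ is that the two expressions for $y$ agree:
$$(v\cdot x)u-(u\cdot x)v=x\times(v'-u').$$
The left side is the triple product $x\times(u\times v)$. Therefore
$$A(p)\cap B(r)\ \cong\ \{x\in W: x\times\delta(p,r)=0\}.\tag{5}$$
This space has dimension 3 if $p\simeq r$, and dimension 1 otherwise. So $p^+\mapsto A(p)$, $\ r^-\mapsto B(r)$ is an isomorphism from $\hat Z$ onto the required subgraph.

**The graph in $B_3(q)$.** A singular vector of $H$ with $x=0$ has $s^2=0$, and so lies in $\pi_0$. Hence a vertex disjoint from $\pi_0$ is the graph of a linear function of $x$. We can write it uniquely as
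$$s=t=u\cdot x,\qquad y=su+Mx.$$
On such a space $Q=x\cdot Mx$, which vanishes identically exactly when $M$ is alternating. So the vertices disjoint from $\pi_0$, each listed once, are
$$\pi(p)=A(p)\cap H=B(p)\cap H,\qquad p\in X.$$
Now $\pi(p)\cap\pi(r)=A(p)\cap B(r)\cap H$. By (5), this has dimension at least 2 if $p\simeq r$, and at most 1 otherwise. Thus $p\mapsto\pi(p)$ is an isomorphism from $Z$ onto the required subgraph. This completes the proof of the Theorem. ∎

## 5. Supplement: every odd dimension

Identity (1) holds for any alternating bilinear product, so the same proof gives more.

**Proposition.** *Let $q$ be any prime power and let $n\ge3$ be odd. In the definitions of $Z$ and $\hat Z$, replace $W$ by $K=\mathbb F_{q^n}$ and $u\times v$ by $[u,v]=uv^q-u^qv$. The resulting graphs are distance-regular, with respective intersection arrays*
$$\{q^n-1,\ q^n-q,\ q^n-q^{n-1}+1;\ 1,\ q,\ q^{n-1}-1\},$$
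$$\{q^n,\ q^n-1,\ q^n-q,\ q^n-q^{n-1}+1;\ 1,\ q,\ q^{n-1}-1,\ q^n\}.$$

*Proof.* The product is $F$-bilinear and alternating. For $a\ne0$, we have $[a,b]=0$ exactly when $(b/a)^q=b/a$, that is, when $b\in Fa$. So for fixed $a\neq0$ the equation $[a,b]=d$ has $0$ or $q$ solutions. Also, $q^{n+1}+(q^n-q)$ pairs $(a,b)$ have product zero, and the other $(q^n-1)(q^n-q)$ pairs have nonzero product.

Let $g\in K^\times$. Since $n$ is odd, its norm $c\in F^\times$ can be written as
$$c=g^{1+q+\dots+q^{n-1}}=g\,\bigl(g^{q+q^3+\dots+q^{n-2}}\bigr)^{q+1}.$$
Hence $g=ch^{q+1}$ for some $h\in K^\times$, and $[cha,hb]=g\,[a,b]$. So all nonzero values of the product occur equally often, namely $q^n-q$ times.

The proof of the Lemma now gives
$$N^2=q^nI+qC,\qquad N^3=q^{n+1}N+(q^n-q)J.$$
Therefore $CN=(q^n-q^{n-1})N+(q^{n-1}-1)J$, and the arrays are read off exactly as in Section 3. ∎

For even $q$ these are arrays of Kasami graphs [2, Theorem 11.2.1], and for $n=3$ they are the arrays of [3]. For odd $q$ and $n\ge5$ I do not know an earlier reference.
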